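\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\kfrak}{\mathfrak{k}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cyc}[1]{\mathop{\mathfrak{S}}_{#1}}

\allowdisplaybreaks

\begin{document}

\title[Generalized Flatness Implies Bismut Flatness]{Generalized Flatness Implies\\ Bismut Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
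We give a short proof of the theorem of Cavalcanti, Pedregal and Rubio that relates flat generalized Bismut connections on transitive Courant algebroids to compact simple Lie groups. An elementary argument in one tangent space shows that, for a Riemannian metric, generalized flatness always forces the ordinary Bismut connection to be flat. The proof has no case distinctions and uses neither symmetric spaces, nor Lie algebra cohomology, nor the Cartan--Schouten classification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flat connection provides parallel frames, and its torsion records their Lie brackets. When the torsion is parallel too, such a frame spans a Lie algebra and the manifold is locally a Lie group. For metric connections whose torsion is a 3-form $H$, now called Bismut connections, this idea goes back to Cartan and Schouten \cite{CS}, who classified the flat ones (see \cite{AF} for a modern proof, and \cite{FO} for closed $H$).

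In generalized geometry, the Bismut connections $\nabla^\pm$ can be read off the bracket of a Courant algebroid \cite{Hit}. They enter the generalized connection of Gualtieri \cite{Gua} as well as the canonical Levi-Civita connection of Garcia-Fernandez, Rubio and Tipler \cite{GRT}. Cavalcanti, Pedregal and Rubio \cite{CPR} placed both in a family with three parameters $\lambda^+,\lambda^-,\mu$, the generalized Bismut connections, and determined the spaces on which one of them is flat. For exact Courant algebroids their answer reads as follows.

\begin{theorem*}[\cite{CPR}]
Let $H$ be a nonzero closed 3-form on a complete, 1-connected, irreducible Riemannian manifold $(M,g)$. If some generalized Bismut connection on $\Tbb M$ is flat, then $M$ is a compact simple Lie group, $g$ is bi-invariant and $H$ is proportional to the Cartan 3-form.
\end{theorem*}

\noindent The purpose of this note is to give a simpler proof of the full, transitive statement \cite[Thm.~23]{CPR}, which is Theorem \ref{thm:main} below.

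The proof in \cite{CPR} treats two cases. For $(\lambda^+,\lambda^-)\neq(-\frac13,\frac13)$ it obtains Bismut flatness and applies the Cartan--Schouten theorem. For the remaining value, that of the canonical Levi-Civita connection, it shows that $M$ is an irreducible symmetric space of compact type, separates the two kinds of such spaces, and determines their invariant 3-forms by Chevalley--Eilenberg cohomology.

Here all parameters are treated at once. On $\Tbb M$, the only consequence of flatness that we keep is that the curvature of $\nabla^+$ is a 4-form, and we prove (Proposition \ref{prop:flat}):
\begin{quote}
\emph{On a Riemannian manifold, a Bismut connection with closed torsion whose curvature tensor is a 4-form is flat.}
\end{quote}
The reason is that, by the Ricci identity, an extremal component of a certain tensor with five arguments changes sign when the arguments are rotated. Since five is odd, the tensor vanishes. The parallel vector fields then form the Lie algebra we are looking for.

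This argument is the new step. The steps around it are known, and we prove them again in order to be self-contained. Proposition \ref{prop:reduction} and Lemma \ref{lem:parallel} condense the part of \cite[Props.~13 and~17]{CPR} that we need, and follow ideas from there. The construction of the group is classical (see \cite[Sect.~2]{AF}), and we carry it out with Palais' theorem, as is done in \cite[App.~A.1]{BP}. Closely related are the classifications of manifolds with closed and $\nabla^+$-parallel torsion in \cite{AFF,MS}. Their hypotheses contain the Jacobi identity for $H$, which for us is the point to be proved.

Section \ref{sect:curvature} recalls the definitions and computes two components of the generalized curvature. Section \ref{sect:skew} proves Bismut flatness, and Section \ref{sect:group} deduces the theorem. Appendix \ref{app:indefinite}, which is not needed for the proof, shows how the argument depends on the signature.

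\bigskip
\noindent\textbf{Notation and conventions:} The letters $X,Y,Z,U,W$ stand for tangent vectors or vector fields, and $\mathfrak{S}$ for a cyclic sum over three of them. Indices are raised with $g$, so that
\[
H(X,Y,Z)=g(H(X,Y),Z)=g(H_XY,Z).
\]
The curvature of a connection $\nabla$ is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and on $TM$ we put $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. Outside the appendix, $g$ is positive definite.

\section{Two components of the generalized curvature}\label{sect:curvature}

We work with a transitive Courant algebroid in standard form \cite{CSX,GF}. It is given by a bundle $\gfrak\to M$ of quadratic Lie algebras, of any signature, a connection $\nabla$ on $\gfrak$ preserving pairing and bracket, and forms $F\in\Omega^2(M,\gfrak)$ and $H\in\Omega^3(M)$ such that
\begin{equation}\label{eq:data}
R^\nabla=[F,\cdot\,],\qquad d^\nabla F=0,\qquad dH=\langle F\wedge F\rangle.
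\end{equation}
The underlying bundle is $\Tbb M\oplus\gfrak$, where $\Tbb M=TM\oplus T^*M$. Its anchor is the projection to $TM$, its pairing has quadratic form $X+\alpha+r\mapsto\alpha(X)+\pair{r}{r}$, and its bracket is
\begin{equation}\label{eq:bracket}
\begin{aligned}
[X+\alpha+r,Y+\beta+s]&=[X,Y]+\Lcal_X\beta-i_Yd\alpha+i_Yi_XH\\
&\quad+2\big(\pair{\nabla r}{s}-\pair{i_XF}{s}+\pair{i_YF}{r}\big)\\
&\quad+F(X,Y)+\nabla_Xs-\nabla_Yr+[r,s].
\end{aligned}
\end{equation}
The exact case is $\gfrak=0$.

Given a metric $g$ on $M$, put $X^\pm:=X\pm gX$. The associated \textbf{generalized metric} is the splitting into $V_+=\{X^+\}$ and $V_-=\{X^-+r\}$. The \textbf{Bismut connections} are $\nabla^\pm_X:=\nabla^g_X\pm\frac12H_X$, where $\nabla^g$ is the Levi-Civita connection. They are metric, with torsion $\pm H$ and curvature $R^\pm$. Define skew-symmetric endomorphisms $F_r$ of $TM$ by $g(F_rX,Y)=\pair{F(X,Y)}{r}$. We need two brackets:
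\begin{align}
[r,Y^+]&=(F_rY)^+-(F_rY)^--\nabla_Yr,\label{eq:rY}\\
[X^+,Y^-]&=(\nabla^-_XY)^--(\nabla^+_YX)^++F(X,Y).\label{eq:XY}
\end{align}
The first is immediate from \eqref{eq:bracket}. In the second (cf.\ \cite{Hit}), both sides have vector part $[X,Y]$, and the 1-form parts agree because
\[
-\Lcal_X(gY)-i_Yd(gX)+i_Yi_XH=-g\big(\nabla^g_XY+\nabla^g_YX-H(X,Y),\,\cdot\,\big).
\]

\begin{definition}[{\cite[Defs.~10 and~12]{CPR}}]\label{def:family}
The \textbf{generalized Bismut connection} with parameters $\lambda^+,\lambda^-,\mu\in\R$ is given by
\begin{gather*}
D_{X^\pm}Y^\pm=\big(\nabla^\pm_XY+\lambda^\pm H(X,Y)\big)^\pm,\\
\begin{aligned}
D_{X^-}Y^+&=(\nabla^+_XY)^+,&\qquad D_{X^+}Y^-&=(\nabla^-_XY)^-+F(X,Y),\\
D_{X^-}r&=\nabla_Xr,& D_{X^+}r&=\nabla_Xr+(F_rX)^-,\\
D_rX^\pm&=\pm(F_rX)^\pm,& D_rs&=\mu[r,s].
\end{aligned}
\end{gather*}
It is \textbf{flat} if
\[
\Rcal(a,b)c:=D_aD_bc-D_bD_ac-D_{[a,b]}c
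\]
vanishes for all $a,c\in\Gamma(V_\pm)$ and $b\in\Gamma(V_\mp)$.
\end{definition}

\begin{proposition}\label{prop:reduction}
If a generalized Bismut connection is flat, then $F=0$, $dH=0$ and $R^+$ is a 4-form.
\end{proposition}

\begin{proof}
We have $D_rr=0$ and, using \eqref{eq:rY},
\[
D_rD_{Y^+}r=-(F_r^2Y)^-+\mu[r,\nabla_Yr],\qquad
D_{[r,Y^+]}r=(F_r^2Y)^-+\mu[r,\nabla_Yr].
\]
Hence
\begin{equation}\label{eq:first}
0=\Rcal(r,Y^+)r=-2(F_r^2Y)^-,
\end{equation}
and $\|F_rY\|^2=-g(F_r^2Y,Y)=0$. Thus $F=0$, and $dH=0$ by \eqref{eq:data}.

Next, using \eqref{eq:XY} with $F=0$,
\begin{align*}
D_{X^+}D_{Y^-}Z^+&=\big(\nabla^+_X\nabla^+_YZ+\lambda^+H(X,\nabla^+_YZ)\big)^+,\\
D_{Y^-}D_{X^+}Z^+&=\big(\nabla^+_Y\nabla^+_XZ+\lambda^+\nabla^+_Y(H(X,Z))\big)^+,\\
D_{[X^+,Y^-]}Z^+&=\big(\nabla^+_{[X,Y]}Z-\lambda^+H(\nabla^+_YX,Z)\big)^+.
\end{align*}
So the equation $\Rcal(X^+,Y^-)Z^+=0$ reads
\begin{equation}\label{eq:second}
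R^+(X,Y,Z,W)=\lambda^+(\nabla^+_YH)(X,Z,W).
\end{equation}
The left-hand side is skew-symmetric in $X,Y$ and the right-hand side in $X,Z,W$. Therefore $R^+$ is a 4-form.
\end{proof}

\begin{remark*}
In \cite{CPR}, the bracket \eqref{eq:bracket} is written without the factor $2$, and the $F$-terms of $D_{X^+}r$ and $D_rX^+$ have coefficients $-\frac12$ and $\frac12$. We have chosen the coefficients that make the bracket and $D$ compatible with the pairing above. The proof covers both choices: with theirs, the same computation gives $\frac12+\frac14$ in place of $-2$ in \eqref{eq:first}, and once $F=0$ nothing that we use depends on the choice.
\end{remark*}

\section{Totally skew-symmetric Bismut curvature}\label{sect:skew}

This section concerns only the triple $(M,g,H)$. Put
\[
H^2(X,Y,Z,W):=g(H(X,Y),H(Z,W))=H(H(X,Y),Z,W)
\]
and consider the 4-form (denoted $\operatorname{Bi}(H^2)$ in \cite{CPR})
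\[
\sigma(X,Y,Z,W):=\cyc{X,Y,Z}H^2(X,Y,Z,W)=\cyc{Y,Z,W}H^2(X,Y,Z,W).
\]
The first sum says that $\sigma(X,Y,Z,\cdot\,)$ is dual to the \textbf{Jacobiator}
\[
J(X,Y,Z):=\cyc{X,Y,Z}H(H(X,Y),Z),
\]
and the second that
\begin{equation}\label{eq:nablaH}
\nabla^+H=\nabla^gH-\tfrac12\sigma.
\end{equation}

\begin{lemma}\label{lem:parallel}
If $dH=0$ and $R^+$ is a 4-form, then
\[
\nabla^gH=0,\qquad R^+=-\tfrac16\sigma,\qquad 12R^g=\sigma-3H^2.
\]
\end{lemma}

\begin{proof}
Expanding $\nabla^+=\nabla^g+\frac12H$ gives
\begin{equation}\label{eq:Rplus}
R^+(X,Y)=R^g(X,Y)+\tfrac14[H_X,H_Y]+\tfrac12\big((\nabla^g_XH)_Y-(\nabla^g_YH)_X\big).
\end{equation}
Applying this to $Y$, we get
\[
0=R^g(X,Y)Y+\tfrac14H_YH_YX+\tfrac12(\nabla^g_YH)_YX.
\]
As operators on $X$, the first two terms are symmetric and the last is skew-symmetric, so $(\nabla^g_YH)_Y=0$. Then $\nabla^gH$ is a 4-form, and hence equals $\frac14dH=0$.

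Since
\[
g([H_X,H_Y]Z,W)=-H^2(Y,Z,X,W)-H^2(Z,X,Y,W),
\]
equation \eqref{eq:Rplus} becomes $R^+=R^g+\frac14(H^2-\sigma)$. The cyclic sum over the first three arguments annihilates $R^g$ and triples a 4-form. Thus $3R^+=\frac14(\sigma-3\sigma)$, and both curvature formulas follow.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:flat}
If $dH=0$ and $R^+$ is a 4-form, then $\sigma=0$. Consequently, $R^+=0$, $\nabla^+H=0$ and $R^g=-\frac14H^2$.
\end{proposition}

\begin{proof}
We first show that the tensor
\[
T(X,Y,Z,U,W):=\sigma(H(X,Y),Z,U,W)
\]
vanishes. As $\nabla^gH=0$, the endomorphism $R^g(X,Y)$ annihilates $H$, that is,
\[
0=\cyc{Z,U,W}H(R^g(X,Y)Z,U,W)=\cyc{Z,U,W}R^g(X,Y,Z,H(U,W)).
\]
Substitute $12R^g=\sigma-3H^2$, and note that
\begin{align*}
\sigma(X,Y,Z,H(U,W))&=-T(U,W,X,Y,Z),\\
H^2(X,Y,Z,H(U,W))&=H(H(X,Y),Z,H(U,W))=H^2(H(X,Y),Z,U,W).
\end{align*}
The cyclic sum of the last expression over $Z,U,W$ is $T(X,Y,Z,U,W)$. We obtain
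\begin{equation}\label{eq:key}
\begin{aligned}
-3\,T(X,Y,Z,U,W)&=T(U,W,X,Y,Z)\\
&\quad+T(W,Z,X,Y,U)+T(Z,U,X,Y,W).
\end{aligned}
\end{equation}

Fix a basis of a tangent space, and let $m$ be the maximum of $|T|$ over all 5-tuples of basis vectors. Take such a tuple with $T(X,Y,Z,U,W)=\pm m$. The three terms on the right of \eqref{eq:key} lie in $[-m,m]$ and add up to $\mp3m$, so each equals $\mp m$. In particular,
\[
T(U,W,X,Y,Z)=\mp m.
\]
Thus rotating an extremal tuple by two places gives an extremal tuple with the opposite value. Five rotations bring the tuple back to itself, so $m=-m$ and $T=0$.

Finally, the vector $J=J(X,Y,Z)$ is a sum of values of $H$, so $T=0$ gives
\[
g(J,J)=\sigma(X,Y,Z,J)=0.
\]
Hence $J=0$, that is, $\sigma=0$. The other claims follow from Lemma \ref{lem:parallel} and \eqref{eq:nablaH}.
\end{proof}

\begin{remark*}
The maximum argument is borrowed from graph theory, where it shows that $-k$ is not an eigenvalue of a connected $k$-regular graph with an odd cycle (for this fact see, e.g., \cite{BH}). On the even permutations of five given vectors, $T$ depends only on which two come first, and \eqref{eq:key} is the eigenvalue equation for $-3$ on the Petersen graph.
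\end{remark*}

\section{The Lie group}\label{sect:group}

So far no global hypothesis has been used. To construct the group we use Palais' theorem \cite[Chap.~IV]{Pal}: a finite-dimensional Lie algebra $\kfrak$ of complete vector fields on $M$ is the algebra of fundamental fields of a right action of the 1-connected Lie group with Lie algebra $\kfrak$. By de Rham's theorem, irreducibility of a complete 1-connected $(M,g)$ means that $0$ and $TM$ are its only $\nabla^g$-parallel distributions.

\begin{theorem}[{\cite[Thm.~23]{CPR}}]\label{thm:main}
Let $(M,g)$ be a complete, 1-connected, irreducible Riemannian manifold, and let $\Tbb M\oplus\gfrak$ be the Courant algebroid given by $(H,\gfrak,\nabla,F)$, with $H\neq0$. Suppose that a generalized Bismut connection $D$ on it is flat. Then:
\begin{enumerate}[label=\upshape{(\roman*)}]
\item $F=0$, the connection $D$ restricts to a flat generalized Bismut connection on $\Tbb M$, and it is the trivial extension of this restriction: in a suitable trivialization of the Lie algebra bundle $\gfrak$,
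\[
D_{X^\pm}r=\Lcal_Xr,\qquad D_rX^\pm=0,\qquad D_rs=\mu[r,s];
\]
\item $M$ is a compact simple Lie group, $g$ is bi-invariant and $H$ is a multiple of the Cartan 3-form.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:reduction}, $F=0$, so $\nabla$ is flat by \eqref{eq:data}. As $M$ is 1-connected, parallel transport trivializes $\gfrak$, together with its pairing and bracket, and turns $\nabla_X$ into $\Lcal_X$. The three formulas are then those of Definition \ref{def:family}. With $F=0$, the sections of $\Tbb M$ are closed under the bracket and under $D$, so the restriction is a generalized Bismut connection and is flat.

(ii) By Propositions \ref{prop:reduction} and \ref{prop:flat}, $R^+=0$ and $\nabla^+H=0$. Let $\kfrak$ be the space of $\nabla^+$-parallel vector fields. Since $M$ is 1-connected, evaluation identifies $\kfrak$ with every tangent space, and $g$ and $H$ take constant values on $\kfrak$. For $X,Y\in\kfrak$ we have $\nabla^g_XY=-\frac12H(X,Y)$, whence
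\begin{equation}\label{eq:lie}
[X,Y]=-H(X,Y)\in\kfrak,\qquad \nabla^g_XY=\tfrac12[X,Y].
\end{equation}
So $\kfrak$ is a Lie algebra, non-abelian because $H\neq0$, and $g$ is an invariant inner product on it because $H$ is a 3-form. By \eqref{eq:lie}, an ideal of $\kfrak$ spans a $\nabla^g$-parallel distribution, so $\kfrak$ is simple.

Let $K$ be the 1-connected Lie group with Lie algebra $\kfrak$, endowed with the bi-invariant metric defined by $g$. The fields in $\kfrak$ have constant length on a complete manifold, so they are complete and $K$ acts on $M$ on the right. An orbit map $K\to M$ sends each left-invariant field to the corresponding element of $\kfrak$. It is therefore a local isometry, hence a covering because $K$ is complete, and hence an isometry because $M$ is 1-connected. By \eqref{eq:lie}, it identifies $-H$ with the Cartan 3-form $g([\cdot,\cdot],\cdot)$. (Using the Killing form instead of $g$ only changes the constant, since its eigenspaces with respect to $g$ are ideals.)

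Lastly, for an orthonormal basis $(e_i)$ of $\kfrak$, the formula $R^g=-\frac14H^2$ gives $\operatorname{Ric}(X,X)=\frac14\sum_i\|[X,e_i]\|^2$. This is positive definite on the simple Lie algebra $\kfrak$, so $K$ is compact by Myers' theorem.
\end{proof}

\appendix
\section{Indefinite metrics}\label{app:indefinite}

In Section \ref{sect:skew}, positivity of $g$ is used only to pass from $g(J,J)=0$ to $J=0$. This gives the following complement for exact Courant algebroids.

\begin{proposition}
Let $g$ have signature $(p,q)$ with $\min(p,q)\leq3$. If a generalized Bismut connection on $\Tbb M$ is flat, then $R^+=0$. In signature $(5,4)$ this fails.
\end{proposition}

\begin{proof}
Equation \eqref{eq:second}, Lemma \ref{lem:parallel} and the proof that $T=0$ hold in any signature. Since $T=0$, the values of $J$ at a point $x$ span an isotropic subspace $N$. The 4-form $\sigma$ descends to $T_xM/N^\perp$, which has dimension $\dim N\leq3$. Hence $\sigma=0$ and $R^+=0$.

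For the counterexample, take coordinates $x^1,\dots,x^4,y_1,\dots,y_4,t$ on $\R^9$ and set
\[
\omega=dx^1\wedge dx^2+dx^3\wedge dx^4,\qquad \nu=\tfrac12\,\omega\wedge\omega,\qquad S=\tfrac1{12}(\nu-3\,\omega\otimes\omega).
\]
The cyclic sum of $\omega\otimes\omega$ is $\nu$, so $S$ is an algebraic curvature tensor. Summing over repeated indices, let
\[
g=dt^2+2\,dx^idy_i+h_{ij}\,dx^idx^j,\qquad h_{ij}=-\tfrac13S_{iklj}x^kx^l,\qquad H=\omega\wedge dt.
\]
The only nonzero covariant derivatives of coordinate fields are $\nabla^g_{\partial_i}\partial_j=\Gamma_{ijk}\partial_{y_k}$, where $\partial_i=\partial/\partial x^i$ and $\Gamma_{ijk}=\frac12(\partial_ih_{jk}+\partial_jh_{ik}-\partial_kh_{ij})$. Since $\partial_i\Gamma_{jkl}-\partial_j\Gamma_{ikl}=S_{ijkl}$, we have $R^g=S$. The forms $dx^i$ and $dt$ are parallel, and the only nonzero inner product among them is $g(dt,dt)=1$. Hence $\nabla^gH=0$, $H^2=\omega\otimes\omega$ and $\sigma=\nu$.

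Applying \eqref{eq:nablaH} and \eqref{eq:Rplus} to $\pm H$ gives $\nabla^\pm H=\mp\frac12\nu$ and $R^\pm=-\frac16\nu\neq0$. Flatness on $\Tbb M$ consists of \eqref{eq:second} and the same equation with all superscripts $+$ replaced by $-$. Both hold for $\lambda^\pm=\mp\frac13$.
\end{proof}

\end{document}
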